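\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HRV}{\mathrm{HRV}}
\newcommand{\DMS}{\mathrm{DMS}}
\newcommand{\UBL}{\mathrm{UBL}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Unit boundary length quantum disk:\\ the equivalence of two perspectives from one Laplace transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
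\maketitle

\begin{abstract}
The unit boundary length quantum disk has two definitions. One, by Huang, Rhodes and Vargas, comes from the Liouville path integral; the other, by Duplantier, Miller and Sheffield, uses Bessel excursions. Cercl\'e proved that they agree, and Ang, Holden and Sun later found a shorter proof. We give a simpler one, which works directly at boundary length one. A field of unit boundary length is determined in law by its Laplace transform on the test functions with a prescribed integral. For the right value of this integral, the transforms of both fields reduce to elementary Gaussian integrals, and the results coincide.
\end{abstract}

\noindent\textbf{Keywords and phrases:} quantum disk, Gaussian Free Field, Bessel excursion, Laplace transform.

\noindent\textbf{Mathematics Subject Classification.} 60D05, 60G60, 81T40.

\section{Introduction}
\subsection{Motivation and background}

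Liouville Quantum Gravity goes back to Polyakov's proposal \cite{Pol81} to integrate over the Riemannian metrics of a surface, and it has been made rigorous in two ways. The first interprets the path integral as a Gaussian Free Field (GFF) with logarithmic singularities, weighted by a function of its Gaussian Multiplicative Chaos. This was done for the sphere by David, Kupiainen, Rhodes and Vargas \cite{DKRV16} and for the disk by Huang, Rhodes and Vargas \cite{HRV18}. The second, proposed by Sheffield \cite{She16} and developed by Duplantier, Miller and Sheffield \cite{DMS21}, considers fields modulo conformal maps and builds their radial part from a Bessel excursion.

The two constructions were identified by Aru, Huang and Sun \cite{AHS17} for the sphere and by Cercl\'e \cite{Cer21} for the disk. These proofs approximate both objects by a conditioned GFF in a large domain. They need estimates on the position of a sampled point and on moments of the chaos in order to pass to a double limit.

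The shortest earlier proof that we know of is due to Ang, Holden and Sun \cite[Section 2]{AHS24}; the same strategy is presented for the sphere in \cite[Section 7.8]{BP24}. Its core is an identity between two infinite measures on two-sided drifted Brownian paths, one described from its maximum and the other from time zero. This identity shows that a two-pointed quantum disk, translated by a Lebesgue-distributed amount, is a Liouville field. To reach Cercl\'e's theorem, one then adds a third point, removes the random translation, moves the insertions by the conformal covariance of Liouville fields, and disintegrates over the boundary length.

That route has other consequences, such as the description of uniform embeddings. Our purpose is to show that the equivalence itself needs much less. We use no identity between two-sided path measures, no decomposition at the maximum and no time reversal. We also do without the infinite Liouville measure, its conformal covariance and its disintegration.

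\subsection{Statement of the equivalence and strategy of proof}

Throughout, $\gamma\in(0,2)$ and
\begin{equation}\label{eq:constants}
Q:=\frac\gamma2+\frac2\gamma,\qquad a:=Q-\gamma>0,\qquad s:=\frac{3\gamma}2-Q,\qquad\text{so that}\quad a+s=\frac\gamma2 .
\end{equation}
A field $h$ has a bulk measure $\mu_h$ and a boundary measure $\nu_h$, with formal densities $e^{\gamma h}$ and $e^{\gamma h/2}$.

Fix distinct points $z_1,z_2,z_3$ on the boundary of the unit disk $\D$. Let $h_\HRV$ be the field of the unit boundary length quantum disk with log-singularities $(\gamma,\gamma,\gamma)$ at these points. Let $h_\DMS$ be the field of the unit boundary length quantum disk with three marked points, embedded in $\D$ with the marks at $z_1,z_2,z_3$. Both are defined as in \cite{Cer21}; the definitions are recalled in Section~\ref{sec:review}. Write $(\mu_\HRV^\UBL,\nu_\HRV^\UBL)$ and $(\mu_\DMS^\UBL,\nu_\DMS^\UBL)$ for their measures.

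\begin{theorem}[Equivalence of the perspectives]\label{thm:main}
For every $\gamma\in(0,2)$ and all distinct $z_1,z_2,z_3\in\partial\D$, the fields $h_\HRV$ and $h_\DMS$ are equal in law. So are the pairs $(\mu_\HRV^\UBL,\nu_\HRV^\UBL)$ and $(\mu_\DMS^\UBL,\nu_\DMS^\UBL)$.
\end{theorem}

This is Theorem 1.1 of \cite{Cer21} together with its Corollary 1.2. Since we identify the fields first, we do not need to know that the measures determine the field.

Call a test function $f$ \emph{neutral} if $\int f=-s$. The proof consists in computing $\E[e^{(h,f)}]$ for neutral $f$.
\begin{itemize}
\item In the path integral approach, normalizing the boundary length produces a power of that length. For neutral $f$ this power cancels the weight, and a Gaussian integral remains.
\item In the Bessel approach, neutrality makes the integral over the additive constant of the field flat. Fixing the boundary length is then equivalent to restricting the value of the radial process at one time. We choose this time to the left of the support of $f$ and of the third point. Only the later increments of the radial process are then involved, and they are Gaussian.
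\item These transforms determine the law, because a field of boundary length one can be recovered from its class modulo constants.
\end{itemize}

Several ingredients have precedents. Neutrality is the classical Coulomb gas condition. Laplace transforms on an affine hyperplane were used by Kabluchko, Schlather and de Haan \cite[Proposition 6]{KSH09} to study max-stable processes, and Lemma~\ref{lem:unique} is a version of their argument. In that setting Hashorva \cite[Section 3]{Has18} also moves the origin to the left of all the times considered. Treating the third point by Girsanov's theorem, and restarting the excursion when it first reaches a level, are standard in the subject \cite{DMS21,AHS17,Cer21,AHS24}. Exploiting Lebesgue measure on horizontal translations is the idea of \cite{AHS24}. Our contribution is the direct evaluation of the neutral transform of the unit boundary length disk, Proposition~\ref{prop:DMS}, and the resulting proof.

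Section~\ref{sec:setting} fixes notation and lists the standard facts we use. Section~\ref{sec:review} recalls the two definitions and their immediate consequences. Section~\ref{sec:proof} contains the main computation and the conclusion.

\section{General setting and definitions}\label{sec:setting}

\subsection{Analytic background}

We work in the strip $\cS:=\R\times(0,\pi)\subset\mathbb C$. Its boundary consists of the two lines $b+\R$, with $b\in\{0,i\pi\}$. Test functions are real, smooth and compactly supported in $\cS$, and $(h,f)$ denotes the pairing with a distribution $h$. We need the kernels
\begin{align*}
G_\D(z,w)&:=-\log|z-w|-\log|1-z\bar w| &&\text{on }\overline\D,\\
G(z,w)&:=-\log|e^z-e^w|-\log|e^z-e^{\bar w}|+\re z+\re w &&\text{on }\overline\cS,\\
D(z,w)&:=|\re z-\re w| &&\text{on }\overline\cS.
\end{align*}
For a symmetric kernel $H$ on $\overline\cS$, a point $b\in\{0,i\pi\}$ and a test function $f$, set
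\[
\cE_b^H(f):=\frac12\iint H(z,w)f(z)f(w)\,d^2z\,d^2w+\frac\gamma2\int H(z,b)f(z)\,d^2z .
\]
This expression is linear in $H$.

\begin{lemma}[From the disk to the strip]\label{lem:mobius}
Let $b\in\{0,i\pi\}$, let $\psi:\cS\to\D$ be a conformal map sending $\{-\infty,+\infty,b\}$ onto $\{z_1,z_2,z_3\}$, and put $u:=\log|\psi'|$. Then, for some constant $k$,
\begin{align}
G_\D(\psi(z),\psi(w))&=G(z,w)-u(z)-u(w),\label{eq:cov}\\
-\sum_{j=1}^3\log|\psi(z)-z_j|&=\frac12G(z,b)-\frac32u(z)+k.\label{eq:mean}
\end{align}
\end{lemma}

\begin{proof}
Up to a rotation, $\psi(z)=(e^z-p)/(e^z-\bar p)$ with $p$ in the upper half-plane. With $q(z):=|p-\bar p|^{1/2}/|e^z-\bar p|$ we have
\begin{gather*}
|\psi'(z)|=q(z)^2|e^z|,\qquad |\psi(z)-\psi(w)|=q(z)q(w)|e^z-e^w|,\\
|1-\psi(z)\overline{\psi(w)}|=q(z)q(w)|e^z-e^{\bar w}|,
\end{gather*}
which gives \eqref{eq:cov}. Letting $w\to\pm\infty$ in the second formula shows that $|\psi(z)-\psi(-\infty)|\,|\psi(z)-\psi(+\infty)|$ is a constant multiple of $e^{u(z)}$. Taking $w=b$ in \eqref{eq:cov} gives $-2\log|\psi(z)-\psi(b)|=G(z,b)-u(z)-u(b)$. These two facts give \eqref{eq:mean}.
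\end{proof}

\subsection{Probabilistic background}

The free boundary GFF $h_0$ on $\D$ with mean zero on $\partial\D$ is the centered Gaussian field with covariance $G_\D$. By \eqref{eq:cov}, the free boundary GFF on $\cS$ has covariance $G$ on functions of integral zero. Subtracting from it its average on each vertical segment leaves its \emph{lateral part} $Y$. By Jensen's formula, the average of $G(z,\cdot)$ on the vertical segment through $w$ is $-D(z,w)$. Hence $Y$ is a centered Gaussian field with covariance
\begin{equation}\label{eq:K}
K:=G+D .
\end{equation}
Both $K$ and the law of $Y$ are invariant under horizontal translations.

Let $h$ be a GFF plus a possibly random function, continuous except at finitely many boundary points. Away from these points, which receive no mass, $\mu_h$ and $\nu_h$ are the almost sure limits along $\varepsilon=2^{-n}$ of $\varepsilon^{\gamma^2/2}e^{\gamma h_\varepsilon(z)}d^2z$ and $\varepsilon^{\gamma^2/4}e^{\gamma h_\varepsilon(x)/2}dx$. Here $h_\varepsilon$ is the circle average, or the semicircle average on a straight boundary. These measures are nonzero, have no atoms, and are measurable functions of $h$. On $\cS$ we write $\nu_h^b$ for the restriction of $\nu_h$ to the line $b+\R$, viewed as a measure on $\R$. We use three basic facts, for which see \cite{DS11,BP24}.

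\paragraph{Adding a function.} For continuous $g$ we have $\mu_{h+g}=e^{\gamma g}\mu_h$ and $\nu_{h+g}=e^{\gamma g/2}\nu_h$. In particular, for a field on $\cS$ and $c\in\R$,
\begin{equation}\label{eq:ell}
\ell(h):=\frac2\gamma\log\nu_h(\partial\cS)\qquad\text{satisfies}\qquad \ell(h+c)=\ell(h)+c .
\end{equation}

\paragraph{Changing coordinates.} If $\psi$ is conformal, then almost surely $(\mu_h,\nu_h)$ is the image under $\psi$ of the measures of $h\circ\psi+Q\log|\psi'|$. On the curved boundary $\partial\D$, this rule defines $\nu_h$. It holds for all horizontal translations of $\cS$ simultaneously, since they commute with the regularization.

\paragraph{Girsanov's formula.} For measurable $F\ge0$,
\[
\E\int_\R F(Y,t)\,\nu_Y^b(dt)=\int_\R\E\Big[F\Big(Y+\frac\gamma2K(\cdot,b+t),\,t\Big)\Big]dt .
\]
This is the usual description of the rooted measure, obtained by applying the Cameron--Martin theorem to the regularized chaos. By translation invariance, it gives for every test function $f$ and measurable $g\ge0$
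\begin{equation}\label{eq:girsanov}
\E\int_\R g(t)\,e^{(Y(\cdot+t),f)}\,\nu^b_Y(dt)=e^{\cE_b^K(f)}\int_\R g(t)\,dt .
\end{equation}

\section{A review of the two perspectives}\label{sec:review}

Each definition involves a normalizing constant, called $Z$ and $m$ below. Their finiteness says that the two laws in Theorem~\ref{thm:main} exist, and it is the only result about these laws that we take from \cite{HRV18} and \cite{DMS21}.

\subsection{The quantum disk from the path integral}

Set
\[
h_L:=h_0-\gamma\sum_{j=1}^3\log|\cdot-z_j|,\qquad L:=\nu_{h_L}(\partial\D),\qquad Z:=\E[L^{-2s/\gamma}].
\]
One has $0<L<\infty$ almost surely and $0<Z<\infty$ \cite[Section 3.6]{HRV18}. By definition, $h_\HRV$ is distributed as $h_L-\frac2\gamma\log L$ under the probability measure $Z^{-1}L^{-2s/\gamma}d\PP$. Its measures are therefore $(L^{-2}\mu_{h_L},L^{-1}\nu_{h_L})$ under the same weighted law.

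\begin{prop}[Laplace transform of the disk with three log-singularities]\label{prop:HRV}
Let $b$, $\psi$ and $u$ be as in Lemma~\ref{lem:mobius}, and put $\phi_\HRV:=h_\HRV\circ\psi+Qu$. There is $C\in(0,\infty)$ such that, for every neutral $f$,
\[
\E\big[e^{(\phi_\HRV,f)}\big]=C\,e^{\cE_b^G(f)} .
\]
\end{prop}

\begin{proof}
Let $\tilde h:=h_L\circ\psi+Qu$. Since $\int f=-s$, subtracting $\frac2\gamma\log L$ from $\tilde h$ multiplies $e^{(\tilde h,f)}$ by $L^{2s/\gamma}$, which cancels the weight. The left-hand side is thus $Z^{-1}\E[e^{(\tilde h,f)}]$, computed under the unweighted law. By Lemma~\ref{lem:mobius}, $\tilde h$ is Gaussian with mean $\frac\gamma2G(\cdot,b)-su+\gamma k$ and covariance $G(z,w)-u(z)-u(w)$. Hence
\[
\log\E\big[e^{(\tilde h,f)}\big]=\cE_b^G(f)-\Big(s+\int f\Big)(u,f)+\gamma k\int f=\cE_b^G(f)-\gamma ks.\qedhere
\]
\end{proof}

\subsection{The quantum disk in the mating-of-trees approach}

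\subsubsection{The radial process}

Let $\bn$ be the excursion measure of the Bessel process of dimension $\delta:=3-4/\gamma^2$. It is defined for every $\delta<2$, including $\delta\le0$; see \cite[Section 3]{PY82} and \cite[Section 3.2]{DMS21}. We use only its scaling and Markov properties:
\begin{itemize}
\item For $\lambda>0$, the image of $\bn$ under $\be\mapsto\lambda\be(\cdot/\lambda^2)$ is $\lambda^{2-\delta}\bn$.
\item For $r>0$, the excursions that reach $r$ have finite positive mass. Conditionally on reaching $r$, the path after its first visit to $r$ is a Bessel process of dimension $\delta$, started at $r$ and stopped at $0$.
\end{itemize}
The radial process $(X_t)_{t\in\R}$ is $\frac2\gamma\log\be$, parametrized to have quadratic variation $2\,dt$ and to attain its maximum at $t=0$. It is continuous and tends to $-\infty$ at both ends.

The new time $t$ is related to the time $v$ of the excursion by $dt=2\gamma^{-2}\be_v^{-2}dv$, so it is unchanged by scaling. As $\frac\gamma2(2-\delta)=a$, the first property with $\lambda=e^{\gamma c/2}$ reads
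\begin{equation}\label{eq:scaling}
\bn[F(X+c)]=e^{ac}\,\bn[F(X)]\qquad(c\in\R,\ F\ge0).
\end{equation}
For a Bessel process $\be$ driven by a Brownian motion $\beta$, It\^o's formula gives
\[
d\Big(\frac2\gamma\log\be_v\Big)=\frac{2\,d\beta_v}{\gamma\,\be_v}+\frac{(\delta-2)\,dv}{\gamma\,\be_v^{2}},
\]
and the last term is $-a\,dt$. Let $\tau_x:=\inf\{t:X_t\ge x\}$. The second property therefore says that $0<\bn(\tau_x<\infty)<\infty$ and that
\begin{equation}\label{eq:restart}
\text{given }\tau_x<\infty,\qquad (X_{\tau_x+r}-x)_{r\ge0}\ \text{ has the law of }\ W:=(B_{2r}-ar)_{r\ge0},
\end{equation}
where $B$ is a standard Brownian motion.

\begin{lemma}[Forward increments]\label{lem:markov}
There is $\kappa\in(0,\infty)$ such that, for every measurable $\Phi\ge0$,
\[
\bn\Big[\int_\R e^{aX_t}\one_{[0,1]}(X_t)\,\Phi\big((X_{t+r}-X_t)_{r\ge0}\big)\,dt\Big]=\kappa\,\E[\Phi(W)].
\]
\end{lemma}

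\begin{proof}
The integrand vanishes for $t<\tau_0$. By \eqref{eq:restart} with $x=0$, and since $W$ has stationary independent increments, the identity holds with
\[
\kappa=\bn(\tau_0<\infty)\int_0^\infty\E\big[e^{aW_t}\one_{[0,1]}(W_t)\big]dt .
\]
This constant is positive, and it is finite because $\PP(W_t\ge0)\le e^{-a^2t/4}$.
\end{proof}

\subsubsection{Fixing the boundary length}

Let $\cM$ be the product of $\bn$ and the law of $Y$, and consider the field $\fh(z):=X_{\re z}+Y(z)$. Its vertical averages are given by $X$, so adding a constant to $\fh$ adds it to $X$. The mass $m:=\cM(\ell(\fh)>0)$ is finite and positive \cite[Section 4.5]{DMS21}.

The unit boundary length quantum disk with two marked points is $(\cS,\fh,-\infty,+\infty)$ under $\cM$ conditioned on $\nu_\fh(\partial\cS)=1$, that is, on $\ell(\fh)=0$. Scaling makes this conditioning explicit. By \eqref{eq:ell} and \eqref{eq:scaling},
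\[
\cM\big[F(\fh-\ell(\fh));\,\ell(\fh)>c\big]=e^{-ac}\,\cM\big[F(\fh-\ell(\fh));\,\ell(\fh)>0\big].
\]
So the image of $\cM$ under $\fh\mapsto(\ell(\fh),\fh-\ell(\fh))$ is the product of $am\,e^{-ac}dc$ and a probability measure $\PP_1$. This measure $\PP_1$ is the conditioned law, and
\begin{equation}\label{eq:disint}
\cM[F(\fh)]=am\int_\R e^{-ac}\,\E_1[F(\fh+c)]\,dc\qquad(F\ge0).
\end{equation}

\subsubsection{The third point and the embedding}

Under $\PP_1$, sample $\omega\in\partial\cS$ from the probability measure $\nu_\fh$. The unit boundary length quantum disk with three marked points is $(\cS,\fh)$ marked at $-\infty$, $+\infty$ and $\omega$. We recenter it by setting
\[
\phi_\DMS:=\fh(\cdot+\re\omega).
\]
On the event $A_b:=\{\omega\in b+\R\}$, the marked points of $\phi_\DMS$ are $-\infty$, $+\infty$ and $b$. For each $b\in\{0,i\pi\}$, fix a conformal map $\psi_b:\cS\to\D$ sending these points onto $\{z_1,z_2,z_3\}$. The embedded field $h_\DMS$ is defined by
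\begin{equation}\label{eq:embed}
h_\DMS\circ\psi_b+Q\log|\psi_b'|=\phi_\DMS\qquad\text{on }A_b .
\end{equation}
The cyclic order of $(-\infty,+\infty,\omega)$ depends on $b$, so matching the marks with $z_1,z_2,z_3$ requires a convention. Our proof applies to every choice of the maps $\psi_b$, and conditionally on either event $A_b$, so the convention does not matter.

\section{The Laplace transform of the quantum disk with three marked points}\label{sec:proof}

\subsection{Computation of the transform}

\begin{prop}[Laplace transform of the disk with three marked points]\label{prop:DMS}
For $b\in\{0,i\pi\}$ and every neutral $f$,
\[
\E_1\big[e^{(\phi_\DMS,f)};\,A_b\big]=\frac{\kappa}{am}\,e^{\cE_b^G(f)} .
\]
\end{prop}

\begin{proof}
Choose $R>0$ such that $\re z>-R$ on the support of $f$. We evaluate
\[
I:=\cM\Big[\int_\R e^{(\fh(\cdot+t),f)}\,\one_{[0,1]}(X_{t-R})\,\nu^b_\fh(dt)\Big]
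\]
in two ways. The integrand is nonnegative, so we may integrate in any order.

\smallskip\noindent\emph{Integrating over the additive constant.} Replacing $\fh$ by $\fh+c$ multiplies the exponential by $e^{-sc}$ and the boundary measure by $e^{\gamma c/2}$. By \eqref{eq:constants}, these factors cancel the density $e^{-ac}$ in \eqref{eq:disint}. The integral over $c$ reduces to $\int_\R\one_{[0,1]}(X_{t-R}+c)\,dc=1$, and therefore
\begin{equation}\label{eq:first}
I=am\,\E_1\Big[\int_\R e^{(\fh(\cdot+t),f)}\,\nu^b_\fh(dt)\Big]=am\,\E_1\big[e^{(\phi_\DMS,f)};\,A_b\big].
\end{equation}

\smallskip\noindent\emph{Integrating over $Y$ and then over $X$.} Define a finite signed measure $\sigma$ by
\[
\int g\,d\sigma:=\int g(R+\re z)f(z)\,d^2z+\frac\gamma2\,g(R).
\]
It has compact support in $(0,\infty)$ and total mass $-s+\frac\gamma2=a$. Since $\nu^b_\fh(dt)=e^{\gamma X_t/2}\nu_Y^b(dt)$,
\[
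e^{(\fh(\cdot+t),f)}\,\nu_\fh^b(dt)=e^{\int X_{t-R+r}\,\sigma(dr)}\;e^{(Y(\cdot+t),f)}\,\nu_Y^b(dt).
\]
Apply \eqref{eq:girsanov} for fixed $X$ and replace $t$ by $t+R$. Then write $\int X_{t+r}\,\sigma(dr)=aX_t+\int(X_{t+r}-X_t)\,\sigma(dr)$ and apply Lemma~\ref{lem:markov}. This gives
\begin{equation}\label{eq:second}
I=e^{\cE_b^K(f)}\;\bn\Big[\int_\R e^{\int X_{t+r}\,\sigma(dr)}\,\one_{[0,1]}(X_t)\,dt\Big]
=\kappa\,e^{\cE_b^K(f)}\;\E\Big[e^{\int W_r\,\sigma(dr)}\Big].
\end{equation}
The Gaussian process $W$ has mean $-ar$ and covariance $2\min(r,r')=r+r'-|r-r'|$. Hence
\begin{align*}
\log\E\Big[e^{\int W_r\,\sigma(dr)}\Big]&=-a\int r\,\sigma(dr)+\frac12\iint\big(r+r'-|r-r'|\big)\,\sigma(dr)\sigma(dr')\\
&=-\frac12\iint|r-r'|\,\sigma(dr)\sigma(dr')\;=\;-\cE_b^D(f).
\end{align*}
The second equality holds because $\sigma$ has mass $a$, and the third because $D(b,b)=0$. Since $K-D=G$ by \eqref{eq:K}, equation \eqref{eq:second} becomes $I=\kappa\,e^{\cE_b^G(f)}$. Comparing with \eqref{eq:first} proves the proposition.
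\end{proof}

\subsection{Equivalence between the two definitions}

\begin{lemma}[Neutral test functions determine the law]\label{lem:unique}
Let $P$ and $P'$ be probability laws of a field $\phi$ on $\cS$, under both of which $\nu_\phi(\partial\cS)=1$ almost surely. Suppose that for some $C\in(0,\infty)$ and every neutral $f$,
\[
\int e^{(\phi,f)}\,dP=C\int e^{(\phi,f)}\,dP'<\infty .
\]
Then $P=P'$.
\end{lemma}

\begin{proof}
Fix a test function $\rho$ of integral one and put $\bar\phi:=\phi-(\phi,\rho)$. Consider the measures $e^{-s(\phi,\rho)}P$ and $Ce^{-s(\phi,\rho)}P'$, which are finite because $-s\rho$ is neutral. For any test function $g$,
\[
(\bar\phi,g)-s(\phi,\rho)=(\phi,f),\qquad\text{where } f:=g-\Big(s+\int g\Big)\rho\ \text{ is neutral.}
\]
So the Laplace transforms of $\bar\phi$ under the two measures are finite and equal at every $g$, and $\bar\phi$ has the same distribution under both. As $\ell(\phi)=0$, equation \eqref{eq:ell} gives $\phi=\bar\phi-\ell(\bar\phi)$ almost everywhere. The two measures are therefore equal. Dividing by $e^{-s(\phi,\rho)}$ gives $P=CP'$, and total masses give $C=1$.
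\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $b\in\{0,i\pi\}$ and define $\phi_\HRV$ with $\psi=\psi_b$. Proposition~\ref{prop:DMS} shows in particular that $\PP_1(A_b)>0$. The law of $\phi_\HRV$ and the conditional law of $\phi_\DMS$ given $A_b$ are both carried by fields of boundary length one. By Propositions~\ref{prop:HRV} and~\ref{prop:DMS}, their Laplace transforms on neutral test functions are finite and proportional. By Lemma~\ref{lem:unique}, the two laws are equal.

Mapping to $\D$ by $\psi_b$ and using \eqref{eq:embed}, we find that $h_\DMS$ given $A_b$ has the law of $h_\HRV$. The measures of these two fields are the images under $\psi_b$ of those of $\phi_\DMS$ and $\phi_\HRV$, so given $A_b$ the pair $(\mu_\DMS^\UBL,\nu_\DMS^\UBL)$ has the law of $(\mu_\HRV^\UBL,\nu_\HRV^\UBL)$. Since $A_0$ and $A_{i\pi}$ partition the probability space, both identities hold unconditionally.
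\end{proof}

\end{document}
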